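\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=15cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline M}
\newcommand{\tX}{\widetilde X}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{On the topology of symplectic manifolds with a line through two points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a closed manifold carries an integral symplectic form, and that the Gromov--Witten count $N$ of spheres of area one through two points is not zero. Must it be a projective space? Zhou has shown that it is one rationally, and has asked about its characteristic classes and its homeomorphism type. We first recover its cohomology by the sweeping argument of Oancea and Viterbo. We then compute its Gromov--Witten classes in all genera, and read off a new Chern number. Finally, we blow up two points and use the Gopakumar--Vafa formula to answer the question in dimension six: $N=1$, and the manifold is diffeomorphic to $\CP^3$.

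The consequences include a symplectic Kobayashi--Ochiai theorem in dimension six. In dimension eight we determine all Chern classes when $N=\pm1$. The results are tabulated in Section~\ref{summary}.
\end{abstract}

\section{Introduction}

Throughout, symplectic manifolds are closed and connected, of dimension $2n\ge4$. We write $\pt$ for the class Poincar\'e dual to a point, and $\langle u_1,\dots,u_m\rangle_\beta$ for the genus zero Gromov--Witten invariants in class $\beta$.

A well-known theorem of McDuff (\cite{McD90}) says that a minimal symplectic $4$-manifold containing a symplectic sphere of square $1$ is $\CP^2$. Among projective manifolds, $\CP^n$ is recognized in every dimension, either by the index of its canonical class (\cite{KO}) or by its rational curves (\cite{CMS}). These proofs depend on positivity of intersections, which is not available for pseudoholomorphic curves in dimension six and above.

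One may still ask whether lines recognize $\CP^n$ among symplectic manifolds. Let $[\omega]$ be integral, and let $\ell$ be a class of area one in $(X,\omega)$ with
$$N=\langle\pt,\pt\rangle_\ell\ne0.$$
The best result so far is due to Zhou (\cite{Zhou}, Theorem A). He proves that $X$ is simply connected and rationally homotopy equivalent to $\CP^n$, with the same first Chern class and, up to rescaling, the same small quantum cohomology. Under the extra assumption $N=\pm1$ he obtains a homotopy equivalence. For each $n\ge3$, infinitely many topological manifolds have the homotopy type of $\CP^n$. Zhou asks whether the characteristic classes of $X$ can be determined, and whether $X$ is homeomorphic to $\CP^n$.

We settle this in dimension six, the first open case, with no extra assumption on $N$. \emph{If $n=3$, then $N=1$ and $X$ is diffeomorphic to $\CP^3$} (Theorem~\ref{thm:six}). Even the homotopy equivalence is new in this generality. It follows that a symplectic $6$-manifold with $b_1=0$, with $[\omega]$ integral and $c_1=r[\omega]$ for some $r\ge4$, is diffeomorphic to $\CP^3$ as soon as its quantum product differs from its cup product.

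To recover the cohomology we adapt the method used by Oancea and Viterbo (\cite{OV}) to extend the Eliashberg--Floer--McDuff theorem (\cite{McD91}). They sweep out a manifold by a compact family of holomorphic spheres. The evaluation map has degree $\pm1$, so homology can be studied on the total space of the family, where it is controlled by a section. Applied to the lines through a fixed point, this gives the cohomology of $X$ over every field in which $N$ is invertible.

Three integers remain unknown when $n=3$: the volume, the Pontryagin number, and $N$ itself. Teleman's reconstruction theorem (\cite{Teleman}), applied to constant maps of genus one and two, determines the first two. For the third we replace two Darboux balls by their blow-ups. The lines through the two centres become curves of Chern number zero, and we show that the invariant of $k$ times their class is $N^k/k^3$. The integrality theorem of Ionel and Parker (\cite{IP}) allows this only if $N=1$.

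In higher dimensions our answer is partial. We compute $c_{n-1}\cdot[\omega]$ for every $n$, and all Chern classes for $n=4$ and $N=\pm1$. We do not know whether $N=1$ for $n\ge4$, nor whether $X$ is then homeomorphic to $\CP^n$. Nor do we know whether, for $n=3$, the form $\omega$ is the Fubini--Study form up to diffeomorphism.

\section{The Oancea--Viterbo argument revisited}

\noindent{\bf Conventions.} Curve classes are taken in $H_2(X;\Z)$ modulo torsion, and Gromov--Witten invariants are summed over the finitely many lifts of such a class. When $[\omega]$ is integral we fix a lift $x\in H^2(X;\Z)$, and we put $d=\int_Xx^n$. This is a positive integer.

\begin{definition}
A \emph{line class} of $(X,\omega)$, with $[\omega]$ integral, is a curve class $\ell$ such that $x\cdot\ell=1$ and $N:=\langle\pt,\pt\rangle_\ell\ne0$.
\end{definition}

By the dimension formula, a line class has $c_1(\ell)=n+1$. This section is devoted to the following statement.

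\begin{theorem}\label{thm:sweep}
Let $X$ have a line class. Then $N$ is an integer, and:
\begin{enumerate}
\item $H^*(X;\mathbb K)=\mathbb K[x]/(x^{n+1})$ for every field $\mathbb K$ in which $N\ne0$;
\item $\pi_1(X)$ is finite, of order dividing $N$.
\end{enumerate}
\end{theorem}

\begin{remark}
The rational case and the case $N=\pm1$ are contained in \cite{Zhou}, where they are proved with Rabinowitz Floer homology, and where $X$ is shown to be simply connected for all $N$. Degree arguments for the fundamental group were also used by Pieloch (\cite{Pieloch}). The new results of this paper begin in Section~\ref{genus}.
\end{remark}

\begin{lemma}\label{lem:family}
There are a closed oriented $(2n-2)$-manifold $\cM$, an oriented $S^2$-bundle $\pi:U\to\cM$ with two disjoint sections $\sigma_0,\sigma_\infty$, and a map $\ev:U\to X$ of degree $N$. The map $\ev$ is constant on $\sigma_0$, and sends each fibre to a sphere in the class $\ell$.
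\end{lemma}

\begin{proof}
Every nonconstant holomorphic sphere has positive integral area. Hence spheres in the class $\ell$ are simple and cannot break. Choose a generic compatible $J$ and a generic point $p$. Let $\cM$ be the space of $J$-holomorphic maps $u:\CP^1\to X$ in the class $\ell$ with $u(0)=p$, modulo the automorphisms of $\CP^1$ that fix $0$. It is a closed oriented manifold of dimension $2c_1(\ell)-4=2n-2$, possibly disconnected (\cite{MS}).

Let $U$ be the universal curve, $\ev$ its evaluation map, and $\sigma_0$ the section given by the marked point. The structure group retracts onto $U(1)$, which provides $\sigma_\infty$. The degree of $\ev$ counts the spheres through $p$ and a second generic point, so it equals $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
Let $\tau\in H^2(U;\mathbb K)$ be dual to $\sigma_\infty$. Then $\tau^2=\pi^*e\cup\tau$, where $e$ is the Euler class of the normal bundle of $\sigma_\infty$. If $u\in H^j(X;\mathbb K)$ and $j>0$, then $\ev^*u$ vanishes on $\sigma_0$. The Thom isomorphism gives a unique class $u'\in H^{j-2}(\cM;\mathbb K)$ with
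$$\ev^*u=\pi^*u'\cup\tau .$$
Since $x\cdot\ell=1$ we have $x'=1$. For classes $u,w$ of positive degree we obtain
$$(xw)'=e\,w',\qquad N\int_Xuw=\int_\cM u'\,e\,w'.$$

Suppose that $xw=0$ and $0<\deg w<2n$. Then $ew'=0$, so $\int_Xuw=0$ for every $u$ of complementary degree, and $w=0$. Also $x\ne0$. Thus multiplication by $x$ is injective on $H^j$ for $0\le j<2n$. It follows that the odd groups inject into $H^{2n+1}=0$, that the even groups inject into $H^{2n}=\mathbb K$, and that $x^n\ne0$. This proves (1).

The fundamental group of each component of $U$ is carried by $\sigma_0$, where $\ev$ is constant. So $\ev$ lifts to the universal cover of $X$. As $N\neq0$, this cover is compact and its degree divides $N$.
\end{proof}

\begin{corollary}\label{cor:ring}
Let $X$ have a line class $\ell$. Then all curve classes are multiples of $\ell$, and $c_1=(n+1)x$ in rational cohomology. With Novikov variable equal to $1$, the small quantum ring is
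$$\C[x]/(x^{n+1}-dN).$$
If $N=\pm1$, then $X$ is simply connected and $H^*(X;\Z)=\Z[x]/(x^{n+1})$.
\end{corollary}

\begin{proof}
The first assertions follow from $b_2=1$. For degree reasons $x*x^j=x^{j+1}$ when $j<n$, while $x*x^n=d\,(x*\pt)=dN$. If $N=\pm1$, Theorem~\ref{thm:sweep} applies to every field. Hence there is no torsion, and each $x^j$ is a generator.
\end{proof}

\section{Obstructions from higher genus}\label{genus}

In this section $X$ has a line class $\ell$. For $2g-2+m>0$ and $k\ge0$ we have the Gromov--Witten classes in degree $k\ell$,
$$\Omega^X_{g,m,k}:H^*(X;\C)^{\otimes m}\longrightarrow H^*(\oM_{g,m};\C).$$
They satisfy the Kontsevich--Manin axioms (\cite{KM}; for symplectic manifolds see \cite{RT}, \cite{FO}). In particular $\Omega^X_{g,m,k}(x^{j_1},\dots,x^{j_m})$ has complex degree
\begin{equation}\label{eq:deg}
n(g-1)+\textstyle\sum_i j_i-(n+1)k.
\end{equation}
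For constant maps, with $\mathbb E$ the Hodge bundle and $\lambda_i=c_i(\mathbb E)$, we have
\begin{equation}\label{eq:const}
\Omega^X_{g,m,0}(u_1,\dots,u_m)=\int_Xu_1\cdots u_m\,e(\mathbb E^\vee\boxtimes TX).
\end{equation}

By \eqref{eq:deg} the sum $\Omega^X_{g,m}=\sum_k\Omega^X_{g,m,k}$ is finite. It is a cohomological field theory with flat unit. By \eqref{eq:deg} and the divisor axiom it is \emph{homogeneous}, of dimension $n$ and with Euler vector $\xi=(n+1)x$. This means that, for inputs $v=(v_1,\dots,v_m)$ of complex degrees $j_i$,
$$\deg\Omega_{g,m}(v)+p_*\Omega_{g,m+1}(v,\xi)=\Big(n(g-1)+\sum_i j_i\Big)\Omega_{g,m}(v).$$
Here $\deg$ multiplies $H^{2r}$ by $r$, and $p$ forgets the last marked point.

We use the following result of Teleman (\cite{Teleman}, Theorem 1 and Section 8; see also \cite{PPZ}).

\begin{theorem}[\cite{Teleman}]\label{thm:teleman}
A homogeneous cohomological field theory with flat unit, whose Frobenius algebra is semisimple, is determined by that Frobenius algebra, the grading and the Euler vector.
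\end{theorem}

Let $h$ be the hyperplane class of $\CP^n$.

\begin{proposition}\label{prop:scale}
For all $g,m,k$ we have
$$\Omega^X_{g,m,k}(x^{j_1},\dots,x^{j_m})=d^{1-g}(dN)^k\,\Omega^{\CP^n}_{g,m,k}(h^{j_1},\dots,h^{j_m}).$$
\end{proposition}

\begin{proof}
Let $\Omega'$ be the sum over $k$ of the right-hand sides. The Poincar\'e pairing of $X$ is $d$ times that of $\CP^n$, so each node contributes a factor $d^{-1}$ to the gluing axioms. We have
$$d^{1-g_1}d^{1-g_2}d^{-1}=d^{1-(g_1+g_2)},\qquad d^{1-(g-1)}d^{-1}=d^{1-g}.$$
Hence $\Omega'$ is a cohomological field theory with flat unit for the pairing of $X$. It is homogeneous, with the same grading and Euler vector as $\Omega^X$.

Its algebra is $\C[x]/(x^{n+1}-dN)$. By Corollary~\ref{cor:ring} this is also the algebra of $\Omega^X$, and it is semisimple because $dN\ne0$. Theorem~\ref{thm:teleman} gives $\Omega'=\Omega^X$. Different values of $k$ contribute in different degrees, by \eqref{eq:deg}, so the equality holds term by term.
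\end{proof}

\begin{corollary}\label{cor:chern}
If $X$ has a line class, then
$$\int_Xc_{n-1}\,x=\binom{n+1}{2}.$$
If moreover $n=3$, then $d=1$.
\end{corollary}

\begin{proof}
In genus one, $e(\mathbb E^\vee\boxtimes TX)=c_n-\lambda_1c_{n-1}$, so that
$$\Omega^X_{1,1,0}(x)=-\lambda_1\int_Xc_{n-1}x.$$
The class $\lambda_1$ is nonzero. By Proposition~\ref{prop:scale}, the integral has the same value as for $\CP^n$.

Now let $n=3$ and $g=2$, and let $t_1,t_2,t_3$ be the Chern roots of $TX$. The Euler class in \eqref{eq:const} is $\prod_i(t_i^2-\lambda_1t_i+\lambda_2)$. Its part of degree three in the $t_i$ is
$$-\lambda_1\lambda_2(c_1c_2-3c_3)-\lambda_1^3c_3.$$
Using Mumford's relation $\lambda_1^2=2\lambda_2$, we get
$$\Omega^X_{2,1,0}(1)=\tfrac12\lambda_1^3\int_X(c_3-c_1c_2).$$
The class $\lambda_1^3$ has degree $1/2880$ on $\oM_2$ (see \cite{GP}), so its pullback to $\oM_{2,1}$ is nonzero. We know that $\int c_3=\chi(X)=4$, and by the first part $\int c_1c_2=4\cdot6=24$. The same numbers hold for $\CP^3$. Proposition~\ref{prop:scale} now reads $-20=-20\,d^{-1}$, and so $d=1$.
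\end{proof}

\begin{remark}
The relation between genus one invariants and the number $c_1c_{n-1}$ is familiar from the Virasoro conjecture (\cite{EHX}, \cite{DZ}). For K\"ahler manifolds, Libgober and Wood (\cite{LW}) obtain this number from the Hodge decomposition, which we do not have here.
\end{remark}

\section{The case of dimension six}

\begin{theorem}\label{thm:six}
Let $(X,\omega)$ be a symplectic $6$-manifold with a line class. Then $N=1$, and there is a diffeomorphism $X\to\CP^3$ which pulls $h$ back to $x$ and preserves the Chern classes.
\end{theorem}

\begin{remark}
Together with Proposition~\ref{prop:scale}, this shows that $X$ has the Gromov--Witten classes of $\CP^3$ in all genera.
\end{remark}

By Corollary~\ref{cor:chern} we have $d=1$. The main point is to find $N$. Let $\tX$ be the symplectic blow-up of $X$ at two points, with small sizes $\varepsilon_1,\varepsilon_2$. Let $E_1,E_2$ be the exceptional divisors, $e_i$ the class of a line in $E_i$, and $H$ the pullback of $x$.

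We use rational coefficients, and identify $H^4(\tX)$ with $H_2(\tX)$, which has basis $\ell,e_1,e_2$. There is no odd cohomology. We have
$$H\cdot\ell=1,\qquad E_i\cdot e_i=-1,\qquad H^2=\ell,\qquad E_i^2=-e_i.$$
All other pairings of basis elements vanish, and so do the products $HE_i$ and $E_1E_2$. Write
$$(k;m_1,m_2)=k\ell-m_1e_1-m_2e_2,$$
and call $k$ the \emph{level} of this class. Its Chern number is $2(2k-m_1-m_2)$. We are interested in the multiples of
$$\beta=(1;1,1).$$

For nonzero classes $\gamma$ with $c_1(\gamma)=0$, for classes $\delta$ with $c_1(\delta)=2$, and for $c,c'\in H^4(\tX)$, put
$$G(\gamma)=\langle\ \rangle_\gamma,\qquad P(\delta)=\langle\pt\rangle_\delta,\qquad Q_\delta(c,c')=\langle c,c'\rangle_\delta.$$

\begin{lemma}\label{lem:system}
These invariants have the following properties.
\begin{enumerate}
\item[(a)] They vanish in all classes of level $k\le0$, except for $\delta=e_1,e_2$.
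\item[(b)] $P(e_i)=0$ and $Q_{e_i}(c,c')=(E_i\cdot c)(E_i\cdot c')$.
\item[(c)] For each $\delta$ and $c$, the expression
\begin{align*}
S(u,v,w)={}&(w\cdot\delta)\,Q_\delta(uv,c)+(w\cdot c)(u\cdot\delta)(v\cdot\delta)\,P(\delta)\\
&+\sum_{\gamma+\delta'=\delta}G(\gamma)\,(u\cdot\gamma)(v\cdot\gamma)(w\cdot\delta')\,Q_{\delta'}(\gamma,c)
\end{align*}
is a finite sum, and is symmetric in $u,v,w\in H^2(\tX)$.
\item[(d)] $G(\beta)=N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The invariants do not depend on the small positive numbers $\varepsilon_i$. So a class with a nonzero invariant has positive area $k-m_1\varepsilon_1-m_2\varepsilon_2$ for all of them. Hence either $k>0$, or $k=0$ and $m_1,m_2\le0$. In the second case the Chern number leaves only $e_1$ and $e_2$.

(b) Take an almost complex structure which is standard near $E_i$. Since $E_i\cdot e_i<0$, a stable map in the class $e_i$ has a nonconstant component in $E_i$. This component uses up all the area, so the map is a line in $E_i$. Such lines have normal bundle $\mathcal O(1)\oplus\mathcal O(-1)$ and are regular. They miss a general point of $\tX$, and exactly one of them joins two given points of $E_i$.

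(c) Let $(T_a)$ and $(T^a)$ be dual bases of $H^*(\tX)$. The associativity (WDVV) equation says that
$$\sum_{\delta_1+\delta_2=\delta}\ \sum_a\ \langle u,v,T_a\rangle_{\delta_1}\langle T^a,w,c\rangle_{\delta_2}$$
is symmetric in $u,v,w$. The sum is finite by Gromov compactness. By the divisor axiom, the terms with $\delta_1=0$ and with $\delta_2=0$ are the first two terms of $S$. In any other nonzero term the dimension formula gives $c_1(\delta_1)\ge0$ and $c_1(\delta_2)\ge1$. Chern numbers are even, so $c_1(\delta_1)=0$ and $c_1(\delta_2)=2$. Then $T_a$ has degree two, and $\sum_a(T_a\cdot\delta_1)T^a=\delta_1$. This gives the last term of $S$.

(d) Hu's formula (\cite{Hu}) states that, for the blow-up of a closed symplectic manifold at a point,
$$\langle u_1,\dots,u_m,\pt\rangle_A=\langle u_1,\dots,u_m\rangle_{A-e}.$$
Here the right-hand side is computed in the blow-up, with the pulled back classes, and $e$ is the class of an exceptional line. We apply this twice.
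\end{proof}

For blow-ups of convex algebraic varieties, Gathmann (\cite{Gathmann}) showed how to recover the invariants from the WDVV equations. We need the following version, which uses only the properties just listed.

\begin{lemma}\label{lem:unique}
Two triples $(G,P,Q)$ which satisfy (a), (b) and (c), and which have the same value $G(\beta)$, are equal.
\end{lemma}

\begin{proof}
We argue by induction on the level $k\ge1$. Suppose that the triples agree at all lower levels, and denote their difference at level $k$ by $(\dot G,\dot P,\dot Q)$.

Fix $\delta=(k;m_1,m_2)$ with $m_1+m_2=2k-1$. Put $\gamma_i=\delta-e_i$, so that $E_i\cdot\gamma_i=m_i+1$. We abbreviate $\dot P=\dot P(\delta)$, $\dot Q=\dot Q_\delta$ and $\dot G_i=\dot G(\gamma_i)$.

In the sum in (c), either $\gamma$ and $\delta'$ both have level less than $k$, or $\delta'=e_i$. Subtracting the two expressions, we find that
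\begin{align*}
\dot S(u,v,w)={}&(w\cdot\delta)\,\dot Q(uv,c)+(w\cdot c)(u\cdot\delta)(v\cdot\delta)\,\dot P\\
&+\sum_{i=1}^2\dot G_i\,(u\cdot\gamma_i)(v\cdot\gamma_i)(w\cdot e_i)(m_i+1)(E_i\cdot c)
\end{align*}
is symmetric. Let $\{i,j\}=\{1,2\}$. The identity $\dot S(E_i,E_j,H)=\dot S(E_i,H,E_j)$ reads
$$(H\cdot c)\,m_im_j\dot P=(E_j\cdot c)\,km_i\big(\dot P-(m_j+1)\dot G_j\big).$$
Taking $c=\ell$ and $c=e_j$, we get
\begin{equation}\label{eq:A}
m_1m_2\dot P=0,\qquad m_i\big(\dot P-(m_j+1)\dot G_j\big)=0.
\end{equation}
The identities $\dot S(E_i,E_i,H)=\dot S(E_i,H,E_i)$ and $\dot S(H,H,E_i)=\dot S(H,E_i,H)$ give
\begin{align}
k\,\dot Q(e_i,c)&=(H\cdot c)\,m_i^2\dot P-k\,(E_i\cdot c)\big(m_i\dot P-(m_i+1)^2\dot G_i\big),\label{eq:B}\\
m_i\,\dot Q(\ell,c)&=(H\cdot c)\,km_i\dot P-k^2(E_i\cdot c)\big(\dot P-(m_i+1)\dot G_i\big).\label{eq:C}
\end{align}
These equations hold for every $\delta$ of level $k$. We now proceed in three steps.

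\smallskip\noindent\emph{Step 1: $\dot G(\gamma)=0$ if $\gamma=(k;M_1,M_2)$ and $M_1M_2\ne0$.}

If $M_1=M_2=1$, then $\gamma=\beta$ and this is the hypothesis. Otherwise choose $j$ with $M_j\ne1$, and take $\delta=\gamma+e_j$. Then $m_j=M_j-1$ and $m_i=M_i$ are both nonzero. By \eqref{eq:A} we get first $\dot P=0$, and then $M_j\dot G(\gamma)=0$.

\smallskip\noindent\emph{Step 2: $\dot P(\delta)=0$ for every $\delta$.}

If $m_1m_2\ne0$ this is \eqref{eq:A}. Otherwise $m_j=0$ and $m_i=2k-1$ for some labelling, and \eqref{eq:A} gives $\dot P=\dot G(\gamma_j)$. The multiplicities of $\gamma_j$ are $2k-1$ and $1$, so Step 1 applies.

\smallskip\noindent\emph{Step 3: $\dot G$ and $\dot Q$ vanish.}

Equation \eqref{eq:B} with $c=\ell$ gives $\dot Q(e_i,\ell)=0$. Equation \eqref{eq:C} with $c=e_i$ then gives $(m_i+1)\dot G_i=0$, for all $\delta$ and $i$. Every $\gamma$ of level $k$ has a nonzero multiplicity $M_i$, since $M_1+M_2=2k$. Taking $\delta=\gamma+e_i$, we conclude that $\dot G(\gamma)=0$.

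Now \eqref{eq:B} gives $\dot Q(e_i,\cdot)=0$. Since $m_1+m_2$ is odd, some $m_i$ is nonzero, and \eqref{eq:C} gives $\dot Q(\ell,\cdot)=0$.
\end{proof}

\begin{proposition}\label{prop:cover}
For every $k\ge1$ we have $G(k\beta)=N^k/k^3$.
\end{proposition}

\begin{proof}
Let $(G^0,P^0,Q^0)$ be the invariants of the blow-up of $\CP^3$ at two points. This manifold has the same rational cohomology ring and first Chern class as $\tX$. Its invariants satisfy Lemma~\ref{lem:system}, with $G^0(\beta)=1$.

Multiply the invariants of level $k$ by $N^k$. Levels add, so (a), (b) and (c) are preserved, and the value at $\beta$ becomes $N$. By Lemma~\ref{lem:unique},
$$G(k\beta)=N^kG^0(k\beta).$$

The classes $H-E_1$ and $H-E_2$ vanish on $\beta$. On the blown-up $\CP^3$ they define the projections from the two points. A curve in the class $k\beta$ is therefore contracted by both projections, and lies on the strict transform of the line joining the points. This line has normal bundle $\mathcal O(-1)^{\oplus2}$. The Aspinwall--Morrison formula (\cite{Voisin}) gives $G^0(k\beta)=1/k^3$.
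\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We use the genus zero part of the Gopakumar--Vafa formula, proved by Ionel and Parker for all closed symplectic $6$-manifolds (\cite{IP}). It states that there are integers $n_B$, indexed by the nonzero integral classes with $c_1(B)=0$, such that
$$\langle\ \rangle_A=\sum_{mB=A}\frac{n_B}{m^3}\qquad\text{whenever }A\ne0\text{ and }c_1(A)=0.$$
The formula keeps its form after summing over torsion. The class $\beta$ is primitive, so Proposition~\ref{prop:cover} yields integers $n_1,n_2,\dots$ with
\begin{equation}\label{eq:GV}
N^k=\sum_{j\mid k}j^3n_j\qquad\text{for all }k\ge1.
\end{equation}

Choose an odd prime $p$ not dividing $N$. Subtracting the cases $k=p^r$ and $k=p^{r-1}$ of \eqref{eq:GV}, we get
$$N^{p^r}\equiv N^{p^{r-1}}\pmod{p^{3r}}\qquad\text{for all }r\ge1.$$
Put $a=N^{p-1}$. Then $a\equiv1\pmod p$, and $p^{3r}$ divides $a^{p^{r-1}}-1$. If $a\ne1$, the $p$-adic valuation of $a^{p^{r-1}}-1$ is $v_p(a-1)+r-1$, which is less than $3r$ for large $r$. Hence $a=1$ and $N=\pm1$. The cases $k=1,2$ of \eqref{eq:GV} give $N^2-N=8n_2$, which excludes $N=-1$. Thus $N=1$.

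By Corollary~\ref{cor:ring}, $X$ is simply connected, $H^*(X;\Z)=\Z[x]/(x^4)$, and $c_1=4x$. In particular $X$ is spin. By Corollary~\ref{cor:chern} we have $c_2=6x^2$, and also $c_3=4x^3$. Therefore
$$p_1=c_1^2-2c_2=4x^2.$$
Wall's theorem (\cite{Wall}) classifies closed simply connected spin $6$-manifolds with torsion-free homology. The invariants are $b_3$, the cubic form on $H^2$ and the class $p_1$, and every isomorphism of these is induced by a diffeomorphism. The invariants of $(X,x)$ are those of $(\CP^3,h)$, and the theorem follows.
\end{proof}

\begin{remark}
The reformulation of Gopakumar--Vafa integrality as congruences modulo $p^{3r}$ is due to Kontsevich, Schwarz and Vologodsky (\cite{KSV}). The size of the exponent matters here, because every integer satisfies $N^{p^r}\equiv N^{p^{r-1}}$ modulo $p^r$.
\end{remark}

\section{Large index, homotopy projective spaces}

The theorem of Kobayashi and Ochiai (\cite{KO}) says that a Fano manifold of complex dimension $n$ and index at least $n+1$ is $\CP^n$. In the following symplectic version, the existence of rational curves is an assumption.

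\begin{corollary}\label{cor:KO}
Let $(X,\omega)$ be a symplectic $6$-manifold with $b_1=0$. Suppose that $[\omega]$ is integral and that $c_1=r[\omega]$ with $r\ge4$. If the small quantum product differs from the cup product, then $r=4$ and $X$ is diffeomorphic to $\CP^3$.
\end{corollary}

\begin{proof}
Some three-point invariant in a class $\ell\ne0$ is nonzero. The real degrees of its insertions add up to $6+2c_1(\ell)\le18$. Hence $c_1(\ell)\le6$, and $\ell$ has area one. Since $H^5=0$ and the total degree is at least $14$, the degrees are
$$(6,6,6),\quad(6,6,4),\quad(6,4,4)\quad\text{or}\quad(6,6,2).$$

The class $\ell$ does not split into classes of positive area. For classes of even degree, the WDVV equation therefore reads
$$\langle uv,w,z\rangle_\ell+\langle u,v,wz\rangle_\ell=\langle uw,v,z\rangle_\ell+\langle u,w,vz\rangle_\ell.$$
Taking $(u,v,w)=(x,x^2,\pt)$ and $\deg z\ge4$, we get $d\,\langle\pt,\pt,z\rangle_\ell=0$. This excludes the first two cases. For $c,c'\in H^4$, the choices $(x,x^2,c,c')$ and $(x,x,c',\pt)$ give
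$$d\,\langle\pt,c,c'\rangle_\ell=(x\cdot c)\langle\pt,x^2,c'\rangle_\ell=(x\cdot c)(x\cdot c')\langle\pt,\pt\rangle_\ell.$$
In the last case the invariant is a multiple of $\langle\pt,\pt\rangle_\ell$ by the divisor axiom. So in both remaining cases $\ell$ is a line class. Then $r=c_1(\ell)=4$, and Theorem~\ref{thm:six} applies.
\end{proof}

\begin{remark}
There are infinitely many smooth manifolds homotopy equivalent to $\CP^3$, distinguished by $p_1$, and each has an almost complex structure with $c_1=4x$ (\cite{Wall}). Suppose that an exotic one carries a symplectic form in the class $x$ with this first Chern class. By Corollary~\ref{cor:KO}, its quantum product must be the cup product.
\end{remark}

In dimension eight the signature theorem supplies the Chern class which is missing from Corollary~\ref{cor:chern}. The computation is of the kind made for K\"ahler manifolds in \cite{LW}.

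\begin{proposition}\label{prop:eight}
Let $X$ be a symplectic $8$-manifold with a line class, and suppose that $N=\pm1$. Then $c(X)=(1+x)^5$. In particular, $X$ is homotopy equivalent to $\CP^4$ by a map preserving the Pontryagin classes.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:ring}, $X$ is simply connected with the integral cohomology ring of $\CP^4$. So the map classifying $x$ gives a homotopy equivalence $X\to\CP^4$. The signature is $1$, and
$$c_1=5x,\qquad c_3=10x^3,\qquad c_4=5x^4,$$
where we used Corollary~\ref{cor:chern} for $c_3$. Write $c_2=sx^2$ with $s\in\Z$. Then
$$p_1=(25-2s)x^2,\qquad p_2=c_2^2-2c_1c_3+2c_4=(s^2-90)x^4.$$
The signature formula $7p_2-p_1^2=45$ becomes $(s-10)(3s+130)=0$. Hence $s=10$.
\end{proof}

\section{Summary}\label{summary}

In each column of the table, $X^{2n}$ has a line class with count $N$. The second row lists what is proved in \cite{Zhou}, and the later rows list what is added here.

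\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{2.2cm}|p{3.6cm}|p{3.6cm}|p{3.6cm}|}\hline
&\bf Any dimension&\bf Dimension six&\bf Dimension eight\\\hline
\it Hypothesis&$N\ne0$&$N\ne0$&$N=\pm1$\\\hline
\it Known before&Rational homotopy type and $c_1$&Rational homotopy type and $c_1$; homotopy type if $N=\pm1$&Homotopy type and $c_1$\\\hline
\it Curve counts&Those of $\CP^n$ up to scaling, in all genera (Prop.~\ref{prop:scale})&$N=1$; those of $\CP^3$ in all genera (Thm.~\ref{thm:six})&Those of $\CP^4$ up to the sign $N^k$ (Prop.~\ref{prop:scale})\\\hline
\it Chern classes&$\int c_{n-1}x=\binom{n+1}2$ (Cor.~\ref{cor:chern})&$(1+x)^4$ (Thm.~\ref{thm:six})&$(1+x)^5$ (Prop.~\ref{prop:eight})\\\hline
\it Conclusion&Homeomorphism type open for $n\ge4$&Diffeomorphic to $\CP^3$ (Thm.~\ref{thm:six}, Cor.~\ref{cor:KO})&Standard Pontryagin classes; homeomorphism type open\\\hline
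\end{tabular}
\end{center}

\end{document}
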